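\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\dd}{\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Anomaly Cancellation Empties the Excited State:\\
The Leptophobic $U(1)_B$ Interpretation of the LUX-ZEPLIN Event for General Dark Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gauged-baryon-number interpretation of the $248$~keV LUX-ZEPLIN (LZ) recoil has relied on two extra inputs: a way to remove the excited state $\chi_2$ from the halo, and the particular dark charge $K=-3$. We show that neither has to be supplied. The charged fermions that cancel the anomalies induce a finite two-loop transition magnetic moment, which we compute with its full mass dependence. It needs no electroweak mixing, and when expressed through the LZ coupling it is independent of $K$. At the thermal benchmark, with a $1$~TeV dark fermion, a $1.44$~TeV mediator and a $300$~keV splitting, $\chi_2\to\chi_1\gamma$ has a lifetime below $4.2\times10^3$~s. This amplitude is about nine times the mixing contribution to which the decay has been attributed, or larger. At the same benchmark, depletion can fail only if one charged-fermion mass is tuned to better than four parts in $10^4$. The benchmark also extends to a family of charges with the same recoil rate and lifetime and, to one per cent, the same relic density. Run~3 of the LHC does not exhaust this family. The absence of a Landau pole below $10^7$~GeV nevertheless forces the quark coupling above $0.038$, which is the extrapolated HL-LHC dijet reach.
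\end{abstract}

\maketitle

\section{Introduction}

LZ has found one nuclear-recoil candidate at $248$~keV in $2.84$~tonne-years, with a global significance of $2.6\sigma$~\cite{LZ}. Endothermic scattering $\chi_1A\to\chi_2A$~\cite{TSW} accounts for such an isolated event if the dark mass is near $1$~TeV and the splitting $\delta$ is near $300$~keV~\cite{DM1}. This reading has a cosmological prerequisite. Freeze-out populates the two states equally, and a surviving $\chi_2$ can down-scatter at any speed. At $\delta=300$~keV the exothermic signal takes over once $\chi_2$ exceeds $1.4\times10^{-3}$ of the halo, and a half-excited halo puts the usual benchmark a factor of $30$ above the LZ upper limit~\cite{Oliveira}. The excited state has to disappear.

Dark matter with an electroweak component de-excites through a $W$ loop~\cite{Visinelli,Nagata}. Singlet models with a vector mediator usually add a dipole operator for the purpose~\cite{Zhu,Dutra}. Du, Huang and Xie~\cite{DHX} showed that gauged baryon number~\cite{DFW} explains both the stability of $\chi_1$ and the off-diagonal current. For the dark charge $K=-3$ they obtained a benchmark at $(M_{Z_B},g_B)\simeq(1.44~\mathrm{TeV},0.233)$ that Run-3 dijet data can decide. They assumed a halo free of $\chi_2$ and left its depletion open. Di Mauro~\cite{DM2} carried out a full freeze-out calculation and parameter scan for the same charges, finding $g_B\simeq0.228$ at that mass. There the depletion is attributed to a singlet--doublet mixing angle, an independent parameter set to $0.005$.

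Here we remove both the assumption on $\chi_2$ and the restriction on $K$. The charged fermions required by anomaly cancellation take their masses from the scalar that gives mass to $\chi$, and they carry the same vector charge as $\chi$. They therefore connect $\chi$ to the photon through a Barr--Zee diagram~\cite{BZ}. We find the transition moment
\begin{equation}
 \mu_{12}=\frac{3e}{32\pi^4}\,G_N^2M_{Z_B}^2m_\chi\,\cI ,
 \label{eq:main}
\end{equation}
where $G_N$ is the nucleon coupling measured by LZ and $\cI$ is a function of mass ratios, typically of order one. We give $\cI$ as a one-dimensional integral over known form factors and bound it by elementary functions. Since $K$ does not appear in Eq.~\eqref{eq:main}, the benchmark extends to a family of models. Perturbativity then puts a charge-independent floor under their dijet coupling.

Barr--Zee diagrams are standard for lepton moments~\cite{BZ,Chang,Ilisie}, and loops of the $U(1)_B$ fermions have been used for the electron electric dipole moment~\cite{FPP}. Dark matter dipoles from messengers with direct Yukawa couplings to the dark matter were computed in Refs.~\cite{WY,TY}. To our knowledge the contribution found here, which needs no such coupling, has not been considered.

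Section~\ref{sec:model} sets out the model for general $K$. Section~\ref{sec:dipole} derives the moment and its bounds. Section~\ref{sec:dd} applies them to the LZ interval and transfers the relic solution to other charges. Section~\ref{sec:collider} derives the dijet floor, and Sec.~\ref{sec:summary} concludes.

\section{The $U(1)_B$ model for general dark charge}
\label{sec:model}

\subsection{Fields and masses}

Quarks have $B=1/3$. The anomalies are cancelled by the colorless fermions~\cite{DFW,DHX}
\begin{equation}
\begin{array}{ll}
 \Psi_L\sim(2,-\tfrac12,B_1), & \Psi_R\sim(2,-\tfrac12,B_2),\\
 \eta_R\sim(1,-1,B_1), & \eta_L\sim(1,-1,B_2),\\
 \chi_R\sim(1,0,B_1), & \chi_L\sim(1,0,B_2),
\end{array}
\end{equation}
labelled by $SU(2)_L\times U(1)_Y\times U(1)_B$, with $B_{1,2}=K\mp\tfrac32$. We take $K$ to be any nonzero integer. A scalar $S_B=(v+h+ia)/\sqrt2$ of charge $-3$ gives all the Dirac masses,
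\begin{equation}
 -\mathcal L=S_B\left(\lambda_\Psi\bar\Psi_L\Psi_R+\lambda_\eta\bar\eta_R\eta_L
 +\lambda_\chi\bar\chi_R\chi_L\right)+\mathrm{h.c.}
\end{equation}
We abbreviate $m\equiv m_\chi$ and $M\equiv M_{Z_B}=3g_Bv$, and write $m_h$ for the mass of the baryonic scalar $h$. The parity $(-1)^{6B}$ survives the breaking~\cite{DHX}. All the new fermions are odd under it, so dark matter must be the lightest of them: $m_\Psi,m_\eta>m$.

\subsection{Couplings and matching}

With real positive masses, each new Dirac fermion $f$ interacts through
\begin{align}
 \mathcal L={}&\bar f\Big[eQ_f\slashed A+g_B\slashed Z_B\big(K+\tfrac32s_f\gamma^5\big)\Big]f\nonumber\\
 &-\frac{m_f}{v}\bar f\big(h+is_f\gamma^5a\big)f ,
 \label{eq:couplings}
\end{align}
where $s_\chi=s_\eta=-1$ and $s_\Psi=+1$. The electrically charged states are $\Psi^-$ and $\eta$, both with $Q_f=-1$. Their axial couplings are opposite, as anomaly cancellation demands, while their vector and scalar couplings have the same sign. The quark and nucleon couplings are
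\begin{equation}
 g_q=\frac{g_B}{3},\qquad G_N=\frac{|K|g_B^2}{M^2}=\frac{|K|}{9v^2}.
 \label{eq:GN}
\end{equation}

We set to zero the kinetic mixing, the Higgs portal, and the Yukawa couplings of the new fermions to the Standard Model Higgs doublet. The last of these are restored in Sec.~\ref{sec:mixing}.

\subsection{The splitting}
\label{sec:splitting}

A small Majorana mass splits $\chi=(\chi_1+i\chi_2)/\sqrt2$ by $\delta$. Its origin does not matter below, provided any further scalars have small expectation values and negligible mixing with $S_B$. For $K=-3k$ with $k=1,2,\dots$, no further scalar is needed, because
\begin{equation}
 -\mathcal L_\delta=\frac{(S_B^\dagger)^{2k-1}\chi_L\chi_L}{2\Lambda_\delta^{2k-2}}+\mathrm{h.c.},
 \quad \delta=\frac{(v/\sqrt2)^{2k-1}}{\Lambda_\delta^{2k-2}},
 \label{eq:delta}
\end{equation}
is gauge invariant. The case $k=1$, with a small Yukawa coefficient inserted, is the model of Ref.~\cite{DM2}. For $k\ge2$ the gauge symmetry forbids a renormalizable Majorana mass.

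The Dirac magnetic operator $\tfrac12\mu_{12}\bar\chi\sigma^{\mu\nu}\chi F_{\mu\nu}$ equals $\tfrac i2\mu_{12}\bar\chi_1\sigma^{\mu\nu}\chi_2F_{\mu\nu}$ and gives the width~\cite{Dutra}
\begin{equation}
 \Gamma(\chi_2\to\chi_1\gamma)=\frac{\mu_{12}^2\delta^3}{\pi}.
 \label{eq:width}
\end{equation}
Up to relative corrections of order $\delta/m$, it is therefore enough to compute the static magnetic moment of the Dirac fermion $\chi$.

\section{The transition magnetic moment}
\label{sec:dipole}

\subsection{Which diagrams contribute}

The field $\chi$ couples only to the neutral bosons $Z_B$, $h$ and $a$, so it has no moment at one loop. At two loops the photon must end on a closed loop of charged fermions. If a single boson leaves that loop, the subdiagram is a transverse $\gamma$--$Z_B$ self-energy, which vanishes for a real photon. Two bosons must therefore leave it, and both attach to the $\chi$ line.

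By Furry's theorem, exactly one of the two has a vector coupling to the loop. Quarks drop out, since their couplings are all vector. What remains are the $hZ_B\gamma$, $aZ_B\gamma$ and $Z_BZ_B\gamma$ vertices generated by $\Psi^-$ and $\eta$.

The last vertex does not contribute in Landau gauge. Its anomaly is proportional to $\sum_fQ_fKs_f=0$, so the sum over $\Psi^-$ and $\eta$ is unambiguous and electromagnetically gauge invariant. To first order in the photon momentum it is then a tensor $T^{\mu\nu}(q)$ linear in $F_{\alpha\beta}$, where $\pm q$ are the $Z_B$ momenta. Counting indices shows that $T^{\mu\nu}$ is even in $q$. Bose symmetry, $T^{\mu\nu}(q)=T^{\nu\mu}(-q)$, then makes it symmetric. The only symmetric structures are $q^{(\mu}F^{\nu)\rho}q_\rho$ and $q^{(\mu}\tilde F^{\nu)\rho}q_\rho$. Both vanish between two transverse propagators.

We are left with the exchange of $Z_B$ together with $\phi=h$ or $\phi=a$, where $m_a=0$ in this gauge. The vertices are already linear in $F$, so we may treat $F$ as constant and take forward kinematics on the $\chi$ line.

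\subsection{The charged-fermion loop}

Write $\sigma F\equiv\sigma^{\mu\nu}F_{\mu\nu}$, $\Gamma_f^h=1$ and $\Gamma_f^a=is_f\gamma^5$. To first order in a constant field the propagator is~\cite{Schwinger}
\begin{equation}
 G(\ell)=\frac{i(\slashed\ell+m_f)}{\ell^2-m_f^2}
 -\frac{ieQ_f}{4}\frac{\{\sigma F,\slashed\ell+m_f\}}{(\ell^2-m_f^2)^2},
\end{equation}
up to a phase that cancels in a loop with two neutral vertices. For an incoming $Z_B$ of momentum $q$, and with $\ell'=\ell+q$, the vertex is
\begin{equation}
 iV_\phi^\nu=-\frac{m_fKg_B}{v}\int\!\frac{\dd^4\ell}{(2\pi)^4}
 \Tr\!\big[\Gamma_f^\phi G(\ell')\gamma^\nu G(\ell)\big].
\end{equation}
Define
\begin{equation}
 \cF^{\rho\nu}=\tfrac18\Tr\big[\Gamma_f^\phi\,\sigma F\,\sigma^{\rho\nu}\big],
 \qquad \cF^{\rho\nu}\sigma_{\rho\nu}=\Gamma_f^\phi\,\sigma F .
 \label{eq:calF}
\end{equation}
The numerator traces with the field inserted on the $\ell'$ line and on the $\ell$ line are, respectively,
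\begin{equation}
 -16im_f\cF^{\rho\nu}\times
 \begin{cases}
  -\ell_\rho\ \text{ and }\ \ell'_\rho, & \phi=h,\\
  q_\rho\ \text{ and }\ q_\rho, & \phi=a .
 \end{cases}
\end{equation}
Combining denominators gives the weights $2x$ and $2(1-x)$ and the shift $\ell\to\ell-xq$. The remaining integral is $\int\dd^4\ell\,(2\pi)^{-4}(\ell^2-\Delta)^{-3}=-i/(32\pi^2\Delta)$. With $t=-q^2$ and $\xi=x(1-x)$, the result is
\begin{align}
 iV_\phi^\nu&=\frac{eQ_fKg_B}{2\pi^2v}\,H_\phi(t)\,\cF^{\rho\nu}q_\rho ,
 \label{eq:vertex}\\
 H_h(t)&=\frac12\int_0^1\!\dd x\,\frac{1-2\xi}{1+\xi t/m_f^2},\nonumber\\
 H_a(t)&=\frac12\int_0^1\!\frac{\dd x}{1+\xi t/m_f^2}.
 \label{eq:H}
\end{align}
These are the familiar Barr--Zee form factors~\cite{Chang,Ilisie}. They do not vanish as $m_f\to\infty$, because the mass comes from $v$.

\subsection{The dark matter line}

The external mass cannot be neglected here as it is for leptons. Let $\chi$ have momentum $p$, and put $n=p-q$. The vertex~\eqref{eq:vertex} is transverse and odd in $q$, so the two orderings of the bosons sum to
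\begin{equation}
 i\mathcal M=\frac{imKg_B}{v}\int\!\frac{\dd^4q}{(2\pi)^4}
 \frac{iV_\phi^\nu\,N_\nu}{(n^2-m^2)(q^2-M^2)(q^2-m_\phi^2)},
\end{equation}
where the Dirac equation gives
\begin{align}
 N_\nu&=\bar u\big[\Gamma_\chi^\phi(\slashed n+m)\gamma_\nu-\gamma_\nu(\slashed n+m)\Gamma_\chi^\phi\big]u\nonumber\\
 &=2iq^\alpha\,\bar u\,\Gamma_\chi^\phi\sigma_{\alpha\nu}u .
\end{align}
The axial coupling of $\chi$ does not contribute. Replacing $\gamma_\nu$ by $\gamma_\nu\gamma^5$ makes $N_\nu$ vanish for $\phi=h$. For $\phi=a$ it makes $N_\nu$ proportional to $q_\nu$, which Eq.~\eqref{eq:vertex} annihilates.

In the rest frame $\bar u\sigma_{\alpha\nu}u$ has only spatial components, and $\bar u\gamma^5\sigma_{\alpha\nu}u$ has only time--space components. Averaging over the direction of $\bm q$ and using Eq.~\eqref{eq:calF}, we find that $\cF^{\rho\nu}q_\rho q^\alpha\bar u\Gamma_\chi^\phi\sigma_{\alpha\nu}u$ becomes $\bar u\sigma Fu$ times
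\begin{equation}
 -\tfrac13\bm q^2\quad(\phi=h),\qquad
 -\tfrac12s_\chi s_f\big(q_0^2-\tfrac13\bm q^2\big)\quad(\phi=a).
\end{equation}

Now rotate to $q_0=i\sqrt t\cos\theta$, $|\bm q|=\sqrt t\sin\theta$. The measure becomes $(i/16\pi^2)\,t\,\dd t\,\langle\cdots\rangle$, with $\langle\cdots\rangle=(2/\pi)\int_0^\pi\dd\theta\sin^2\theta\,(\cdots)$. The part of $1/(n^2-m^2)$ even in $\cos\theta$ is $-1/(tD)$, where $D=1+(4m^2/t)\cos^2\theta$. The two basic averages are
\begin{equation}
 \Big\langle\frac1D\Big\rangle=w\equiv\frac{2}{1+\sqrt{1+4m^2/t}},\quad
 \Big\langle\frac{\cos^2\theta}{D}\Big\rangle=\frac{w^2}{4}.
\end{equation}
The kernels we need follow:
\begin{align}
 k_h&\equiv4\Big\langle\frac{\sin^2\theta}{D}\Big\rangle=w(4-w),\nonumber\\
 k_a&\equiv6\Big\langle\frac{\cos^2\theta+\frac13\sin^2\theta}{D}\Big\rangle=w(2+w).
 \label{eq:kernels}
\end{align}
Both lie between $0$ and $3$. Matching to $\mathcal M=\tfrac12\mu_{12}\bar u\sigma Fu$ gives
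\begin{equation}
 \mu_{12}=-\frac{eK^2g_B^2m}{96\pi^4v^2}\sum_fQ_f\big[I_h(m_f)-s_\chi s_fI_a(m_f)\big],
 \label{eq:general}
\end{equation}
with the convergent, positive integrals
\begin{equation}
 I_\phi(m_f)=\int_0^\infty\!\frac{t\,k_\phi(t)H_\phi(t)\,\dd t}{(t+M^2)(t+m_\phi^2)} .
 \label{eq:Iphi}
\end{equation}
By Eq.~\eqref{eq:GN} and $M=3g_Bv$, we have $K^2g_B^2/v^2=9G_N^2M^2$. This establishes Eq.~\eqref{eq:main}, with
\begin{equation}
 \cI=I_h(m_\Psi)+I_h(m_\eta)+I_a(m_\Psi)-I_a(m_\eta).
 \label{eq:I}
\end{equation}
The two scalar terms add. The Goldstone terms cancel when the charged fermions are degenerate.

Three limits check the calculation. First, $H_h(0)=1/3$ reproduces the operator $(eQ_fKg_B/12\pi^2)(h/v)F_{\mu\nu}Z_B^{\mu\nu}$, which follows from the mass dependence of the one-loop kinetic mixing. Second, replace $Z_B$ by a photon and take a light external fermion. The scalar term then gives
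\begin{equation}
 \Delta a=-\frac{\alpha m^2Q_f^2}{4\pi^3v^2}\int_0^\infty\frac{H_h\,\dd t}{t+m_h^2},
\end{equation}
and the pseudoscalar term has the opposite sign, as in Ref.~\cite{Chang}. Third, $\frac13\int^{\Lambda^2}k_a\,\dd t/(t+m_a^2)$ equals $\ln(\Lambda^2/m^2)+\frac12$ at $m_a=0$ and $\ln(\Lambda^2/m_a^2)$ for $m_a\gg m$. The constant $\frac12$ agrees with the axion--photon contribution to $g-2$~\cite{BNT}, which tests the dependence on the external mass.

\subsection{Bounds on the loop function}

Each of $H_h$, $k_h$ and $k_a$ is an average of a convex function $1/(1+cz)$ with a positive weight. The weighted mean of $\xi$ in $H_h$ is $3/20$. The weighted means of $\cos^2\theta$ in $k_h$ and $k_a$ are $1/6$ and $1/3$. Jensen's inequality therefore gives
\begin{equation}
 H_h\ge\frac{L_f/3}{t+L_f},\quad
 k_h\ge\frac{3t}{t+\frac23m^2},\quad
 k_a\ge\frac{3t}{t+\frac43m^2},
 \label{eq:jensen}
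\end{equation}
where $L_f=20m_f^2/3$. For four positive numbers $a_i$ with mean $\bar a$, the arithmetic--geometric mean inequality gives
\begin{equation}
 J(a_i)\equiv\int_0^\infty\!\frac{t^2\,\dd t}{\prod_i(t+a_i)}
 \ge\int_0^\infty\!\frac{t^2\,\dd t}{(t+\bar a)^4}=\frac1{3\bar a}.
 \label{eq:J}
\end{equation}
For distinct $a_i$ the exact value is $J=-\sum_ia_i^2\ln a_i/\prod_{j\ne i}(a_j-a_i)$. It follows that
\begin{align}
 I_h(m_f)&\ge L_f\,J\big(\tfrac23m^2,M^2,m_h^2,L_f\big)\label{eq:sharp}\\
 &\ge\frac{80m_f^2/3}{20m_f^2+3M^2+3m_h^2+2m^2}.\label{eq:simple}
\end{align}

For the Goldstone terms we differentiate. With $L=m_f^2/\xi\ge4m_f^2$,
\begin{equation}
 \frac{\partial I_a}{\partial\ln m_f}=\int_0^1\!\dd x\int_0^\infty\!\dd t\,
 \frac{t\,k_a}{t+M^2}\,\frac{L}{(t+L)^2}.
\end{equation}
Using $k_a\le3$ from above, and Eqs.~\eqref{eq:jensen} and~\eqref{eq:J} from below,
\begin{equation}
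 \frac{16m_f^2}{8m_f^2+M^2+\frac43m^2}\le\frac{\partial I_a}{\partial\ln m_f}\le3 .
 \label{eq:slope}
\end{equation}

There are two consequences. The first is the lower bound
\begin{equation}
 \cI\ge I_h(m_\Psi)+I_h(m_\eta)-3\max\Big(0,\ln\frac{m_\eta}{m_\Psi}\Big).
 \label{eq:bound}
\end{equation}
In particular, no cancellation is possible for $m_\Psi\ge m_\eta>m$, where
\begin{equation}
 \cI\ge\frac{160m^2/3}{22m^2+3M^2+3m_h^2}.
 \label{eq:uniform}
\end{equation}

The second concerns $m_\eta>m_\Psi$, where a sufficiently heavy scalar does allow a zero. Since $I_h$ also increases with $m_f$, the function $\cI$ is strictly increasing in $m_\Psi$, with slope at least the left side of Eq.~\eqref{eq:slope}. At fixed values of the other masses there is thus at most one zero. The set of $m_\Psi>m$ on which $|\cI|<\cI_0$ is a single interval, possibly empty, with
\begin{equation}
 \Delta\ln m_\Psi\le\cI_0\left(\frac76+\frac{M^2}{8m^2}\right).
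 \label{eq:window}
\end{equation}

\section{Direct detection and relic density}
\label{sec:dd}

\subsection{The lifetime across the LZ interval}

Our reference point is the thermal solution of Ref.~\cite{DM2}. It has $K=-3$, $g_B=0.228$, $\delta=300$~keV and
\begin{equation}
 (m,M,m_\Psi,m_\eta,m_h)=(1,\,1.44,\,1.5,\,2,\,3)~\mathrm{TeV},
 \label{eq:ref}
\end{equation}
so that $G_N=7.52\times10^{-8}~\mathrm{GeV^{-2}}$. With $e=0.303$, the coefficient of $\cI$ in Eq.~\eqref{eq:main} is $3.42\times10^{-9}~\mathrm{GeV^{-1}}$. Equation~\eqref{eq:width} then gives
\begin{align}
 \tau={}&\frac{6.55\times10^3~\mathrm s}{\cI^2}
 \left(\frac{7.52\times10^{-8}~\mathrm{GeV^{-2}}}{G_N}\right)^{4}\nonumber\\
 &\times\left(\frac{1.44~\mathrm{TeV}}{M}\right)^{4}
 \left(\frac{1~\mathrm{TeV}}{m}\right)^{2}
 \left(\frac{300~\mathrm{keV}}{\delta}\right)^{3}.
 \label{eq:tau}
\end{align}
At the reference point Eq.~\eqref{eq:sharp} gives $I_h(m_\Psi)\ge0.902$ and $I_h(m_\eta)\ge1.222$. The last term of Eq.~\eqref{eq:bound} subtracts $3\ln(4/3)=0.863$. Hence $\cI\ge1.26$, and
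\begin{equation}
 \mu_{12}\ge4.3\times10^{-9}~\mathrm{GeV^{-1}},\qquad \tau\le4.2\times10^3~\mathrm s .
 \label{eq:result}
\end{equation}

Table~\ref{tab:tau} extends this to whole regions. Its last two rows use the lower edges of the LZ interval as digitized in Ref.~\cite{DHX}. The product of $M^2$ and the right side of Eq.~\eqref{eq:uniform} increases with $M$, so those rows need only be evaluated at the smallest mediator mass. They cover the mediator range found in Ref.~\cite{DM2} and the $200$~keV branch of Ref.~\cite{DHX}.

\begin{table}[t]
\caption{Upper bounds on the $\chi_2$ lifetime at $m=1$~TeV, valid for any $K$. The first row is the spectrum of Eq.~\eqref{eq:ref}. The others follow from Eq.~\eqref{eq:uniform} and hold for all $m_\Psi\ge m_\eta>m$. Masses are in TeV and $G_N$ is in $10^{-8}~\mathrm{GeV^{-2}}$.}
\label{tab:tau}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\delta$ [keV] & $G_N$ & $M$ & $m_h$ & $\tau$ [s]\\
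\colrule
300 & $7.52$ & $1.44$ & $3$ & $\le4.2\times10^3$\\
300 & $7.52$ & $1.44$ & $\le3$ & $\le7.1\times10^3$\\
300 & $7.52$ & $1.44$ & $\le8$ & $\le1.2\times10^5$\\
300 & $\ge5.73$ & $\ge0.05$ & $\le3$ & $\le1.2\times10^{10}$\\
200 & $\ge1.07$ & $\ge2.4$ & $\le3$ & $\le1.1\times10^7$
\end{tabular}
\end{ruledtabular}
\end{table}

Any lifetime below $10^{11}$~s is cosmologically safe. The photons lie far below the MeV thresholds for dissociating light nuclei. They carry at most $\delta/2m=1.5\times10^{-7}$ of the dark matter energy. At $10^{11}$~s the dark matter density is still smaller than the photon density, so the release is far below the FIRAS limit $\Delta\rho_\gamma/\rho_\gamma<6\times10^{-5}$~\cite{FIRAS}. By recombination the excited fraction has fallen by more than $e^{-100}$. The halo therefore consists of $\chi_1$, and the published endothermic interval applies.

The moment has no appreciable effect on the signal itself. For $\mu_{12}\sim10^{-8}~\mathrm{GeV^{-1}}$, its annihilation amplitude relative to $Z_B$ exchange is of order $e\mu_{12}/(G_Nm)\sim4\times10^{-5}$. Its relative amplitude on xenon is at most of order $10^{-3}$.

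We can now cover arbitrary $m_\Psi$, $m_\eta$ and $m_h$. At the reference values of $(m,M,G_N,\delta)$, a lifetime above $10^{11}$~s requires $|\cI|<2.6\times10^{-4}$. By Eq.~\eqref{eq:window} this confines $m_\Psi$ to at most one window, lying below $m_\eta$ unless the scalar is far too heavy to be perturbative, of relative width
\begin{equation}
 \Delta m_\Psi/m_\Psi<4\times10^{-4}.
\end{equation}
Outside that window the excited state is removed.

\subsection{Comparison with electroweak mixing}
\label{sec:mixing}

Yukawa couplings to the Higgs doublet must be nonzero so that $\Psi$ and $\eta$ can decay. For the spectrum~\eqref{eq:ref} these widths are of order $y^2m_f/16\pi$, and $y\sim10^{-7}$ already makes the decays faster than the expansion at freeze-out.

The same couplings induce a one-loop moment. Take equal couplings $y$ for the two chiralities of $\chi$. For $m_\Psi-m\gg m_W$ the $W$ loop is dominated by its Goldstone mode, and the standard fermion--scalar loop~\cite{Leveille,WY} gives the leading-order estimate
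\begin{equation}
 |\mu_{\rm mix}|\simeq\frac{ey^2}{16\pi^2}\int_0^1\!\dd z\,\frac{m_\Psi+zm}{m_\Psi^2-zm^2}.
\end{equation}
At the reference point the integral is $1.20~\mathrm{TeV^{-1}}$. The mixing angle $0.005$ of Ref.~\cite{DM2} corresponds to $y=0.0144$, so $|\mu_{\rm mix}|\simeq5\times10^{-10}~\mathrm{GeV^{-1}}$.

The lower bound~\eqref{eq:result} is about nine times larger, or about $80$ times larger in rate. The two-loop term therefore controls the lifetime even at that point, and mixing cannot cancel it. Mixing alone would need $y\gtrsim6\times10^{-4}$ to reach $\tau<10^{11}$~s. That requirement is now unnecessary.

\subsection{The relic density at fixed $|K|g_B^2$}

Keep all masses fixed, and vary $K$ while holding
\begin{equation}
 X\equiv|K|g_B^2=G_NM^2
\end{equation}
at its reference value $0.156$. The recoil rate and the lifetime do not change.

For the spectrum~\eqref{eq:ref}, freeze-out proceeds through $\chi\bar\chi\to q\bar q$. The boson-pair channels are closed at threshold, and coannihilation with the charged states is Boltzmann suppressed. At every energy the tree-level cross section depends on the couplings as
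\begin{equation}
 \sigma(s)\propto X^2\,
 \frac{(s+2m^2)+\frac{9}{4K^2}(s-4m^2)}{(s-M^2)^2+M^2\Gamma_{Z_B}^2}.
\end{equation}
For $|K|\ge3$ the width term is at most about $10^{-5}$ of the denominator. The only other dependence on $K$ is the axial term. Since $\langle s-4m^2\rangle\simeq6mT$, its relative size after thermal averaging is $(9/4K^2)\,T/m$. At $T\simeq m/25$ this is one per cent or less.

The thermal solution of Ref.~\cite{DM2} thus holds, to one per cent in the abundance, for every $|K|\ge3$, with
\begin{equation}
 g_q=0.076\,\sqrt{3/|K|}.
 \label{eq:family}
\end{equation}

\section{Collider searches}
\label{sec:collider}

\subsection{Why Run 3 does not close the question}

Throughout the family~\eqref{eq:family} the mediator is narrow and decays to quarks, so the dijet rate falls as $1/|K|$. Reference~\cite{DHX} quotes a present limit $g_q\simeq0.084$ at $1.44$~TeV. Scaling with the fourth root of the luminosity, it projects $0.064$--$0.068$ after Run~3. The same scaling from $132$ to $3000~\mathrm{fb^{-1}}$ gives $0.038$ for the HL-LHC. We adopt these figures as extrapolations.

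Run~3 then reaches only $|K|\lesssim4$. The model with $K=-6$ is an explicit escape, with $g_q=0.054$. It has a single scalar and the same stabilizing parity, recoil spectrum, abundance and lifetime. By Eq.~\eqref{eq:delta}, its $300$~keV splitting arises with unit coefficient at $\Lambda_\delta\simeq6\times10^6$~GeV, so it needs no small Yukawa coupling for $\delta$.

\subsection{A floor on the dijet coupling}

The escape is limited, because anomaly cancellation gives all the new fermions charges close to $K$. Let $M_*$ be the largest mass among $Z_B$, $h$, $\Psi$ and $\eta$. Above $M_*$, the one-loop coefficient in $\dd g_B/\dd\ln\mu=bg_B^3/16\pi^2$ satisfies
\begin{equation}
 b\ge\tfrac23\big[4+4(B_1^2+B_2^2)\big]+3=\frac{53+16K^2}{3}.
 \label{eq:b}
\end{equation}
Further charged scalars or fermions only increase $b$, and running below $M_*$ only increases $g_B$. The absence of a one-loop Landau pole below $\Lambda$ requires $bg_B^2\ln(\Lambda/M_*)<8\pi^2$. Since $bg_B^2>16X^2/(3g_B^2)$, the charge drops out:
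\begin{equation}
 g_q>\frac{G_NM^2}{3\pi}\sqrt{\frac23\ln\frac{\Lambda}{M_*}}\;.
 \label{eq:floor}
\end{equation}
This inequality uses only the matching~\eqref{eq:GN} and the running. It holds for any dark matter mass, splitting and thermal history.

At the reference masses, $M_*=3$~TeV. Equation~\eqref{eq:floor} gives $g_q>0.038$ for $\Lambda=10^7$~GeV and $g_q>0.043$ for $\Lambda=10^8$~GeV. If the luminosity extrapolation holds, the HL-LHC reaches every member of the family that is free of a Landau pole up to $10^7$~GeV. Table~\ref{tab:K} lists the first single-scalar members.

\begin{table}[t]
\caption{Single-scalar models with the masses of Eq.~\eqref{eq:ref} and $X=0.156$. All obey Eq.~\eqref{eq:result}. The scale $\Lambda_\delta$ gives $\delta=300$~keV in Eq.~\eqref{eq:delta}. The last column is the upper bound on the Landau pole from Eq.~\eqref{eq:b}.}
\label{tab:K}
\begin{ruledtabular}
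\begin{tabular}{cccccc}
$K$ & $g_B$ & $g_q$ & $v$ [TeV] & $\Lambda_\delta$ [GeV] & $\Lambda_{\rm LP}$ [GeV]\\
\colrule
$-3$ & 0.228 & 0.076 & 2.11 & $\cdots$ & $3.3\times10^{13}$\\
$-6$ & 0.161 & 0.054 & 2.98 & $5.6\times10^6$ & $5.9\times10^9$\\
$-9$ & 0.132 & 0.044 & 3.65 & $1.4\times10^5$ & $7.5\times10^7$\\
$-12$ & 0.114 & 0.038 & 4.21 & $4.4\times10^4$ & $6.8\times10^6$
\end{tabular}
\end{ruledtabular}
\end{table}

Two other probes vary along the family and are not evaluated here. The radiative part of the kinetic mixing grows as $|K|g_B$. Dilepton limits therefore require a suitable boundary value for this independent coupling, as they already may at $K=-3$~\cite{DHX}. Annihilation of captured $\chi_1$ in the Sun into four quarks~\cite{DM2} also grows with $|K|$.

\section{Summary and outlook}
\label{sec:summary}

An endothermic explanation of the LZ event needs a stable ground state, an off-diagonal current and an unstable excited state. Gauged baryon number was known to provide the first two. Equations~\eqref{eq:main} and~\eqref{eq:I} show that it provides the third through the fermions that cancel its anomalies. The amplitude is proportional to $G_N^2$, so at fixed masses it cannot be switched off without also removing the LZ signal. At the thermal benchmark the excited state lives for at most about $70$ minutes, and the two-loop moment dominates over the electroweak mixing previously invoked.

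The benchmark is one member of a family with fixed $|K|g_B^2$. A null Run-3 dijet search would exclude $K=-3$ but leave models such as $K=-6$. Equation~\eqref{eq:floor} replaces the charge-specific prediction with one that holds for every $K$, and it places the members that are perturbative to $10^7$~GeV within the extrapolated reach of the HL-LHC.

The lifetime bounds are exact inequalities on the leading, two-loop amplitude. Higher orders will shift the numbers and the position of the narrow cancellation window. The LZ interval, the reference relic solution and the dijet sensitivities are taken from the cited work. Solar-neutrino and dilepton analyses at $|K|>3$ are the natural next step, and the whole interpretation still rests on a single event.

\end{document}
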